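\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Boundary form factors of exponential operators\\ in sinh-Gordon and sine-Gordon theory\\ for any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The form factors of boundary exponential operators in the sinh-Gordon model, so far known up to four particles, are obtained for any number of particles, any exponent and the general two-parameter integrable boundary condition. They are given by a finite sum of factorized terms, which we prove to be the unique solution with the prescribed ultraviolet behaviour. The same construction yields every polynomial solution of the boundary recursion relations. For the two exponentials that make up the boundary potential of sine-Gordon theory we also find all connected form factors of the first breather, and prove that the conjectured finite volume formula for their diagonal matrix elements coincides with the coupling derivative of the Bethe-Yang energy. Any deviation from that formula is therefore the derivative of a deviation in the energy level.
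\end{abstract}

\section{Introduction}

The on-shell data of an integrable quantum field theory on the half-line are its $S$-matrix and its reflection factors, the latter being fixed by the bootstrap of Ghoshal and Zamolodchikov \cite{GZ}. Off-shell quantities require form factors as well. For operators located at the boundary, the form factor equations were derived by Bajnok, Palla and Tak\'acs \cite{BPT}. Their solutions were counted in \cite{ST} by means of the kernels of the recursion relations, and related to finite volume matrix elements in \cite{KT}.

Few solutions are known for all particle numbers. Integral representations were proposed for sine-Gordon theory with a fixed boundary condition \cite{Hou}, and closed formulae were conjectured for two operators of the self-dual sinh-Gordon model with a Dirichlet boundary \cite{CA}. Complete solutions exist for the lowest boundary and boundary changing operators of the Lee-Yang model \cite{HLB,BH}. For the exponential operators of the sinh-Gordon model with its general boundary condition, Tak\'acs \cite{T} proposed a rule which selects the solution, and solved the recursion up to four particles. The extension to all particle numbers was raised as a problem in \cite{HLB}, and to our knowledge it has remained open.

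Lencs\'es and Tak\'acs \cite{LT} continued these form factors to sine-Gordon theory and compared those of $\mathrm{e}^{i\beta\phi}$ with the boundary truncated conformal space approach (BTCSA), using states with at most two breathers. The moduli of the off-diagonal matrix elements agreed well. The diagonal ones, for which the finite volume formula is itself a conjecture \cite{KT}, did not.

In this paper we solve the recursion in closed form for every exponent and every particle number, and describe all its other solutions. We then give an exact counterpart of the test in \cite{LT} for the diagonal matrix elements of $\mathrm{e}^{\pm i\beta\phi}$, valid for any number of first breathers.

Several of our tools have precedents. In the bulk theory, the exponential form factors were found as determinants in \cite{KM} and as sums over signs in \cite{Luk,BK}, and the general solution was studied in \cite{Pillin}. Identifying a solution from its poles and its limit in one variable is the method of \cite{FL}. Sums over reflected variables with one- and two-body weights occur in van Diejen's difference operators \cite{vD}. The new ingredient is a third state for each particle, which allows the exponent to be chosen independently of the boundary parameters.

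Section 2 collects the form factor equations, and Section 3 states and proves their solution. In Section 4 we continue it to sine-Gordon theory and recall the finite volume formalism. The diagonal matrix elements are evaluated in Section 5, and Section 6 contains the conclusions. An identity for the minimal form factors is derived in the appendix.

\section{Boundary form factors in the sinh-Gordon model}

\subsection{Scattering data and minimal form factors}

We consider the field $\Phi$ on the half-line $x<0$, with a bulk potential proportional to $\cosh b\Phi$ and a boundary potential proportional to $\cosh\frac b2(\Phi-\Phi_0)$. Put
\[
B=\frac{2b^2}{8\pi+b^2},\qquad \omega=\mathrm{e}^{i\pi B/2},\qquad s=\sin\frac{\pi B}{2},\qquad [k]=\frac1s\sin\frac{k\pi B}{2}.
\]
The algebra below requires only $s\neq0$. The $S$-matrix and the reflection factor \cite{Ghoshal} are
\begin{equation}
S(\theta)=\frac{\sinh\theta-is}{\sinh\theta+is},\qquad
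R(\theta)=R_0(\theta)\,\frac{\sinh\theta+i\sin\gamma}{\sinh\theta-i\sin\gamma}\,\frac{\sinh\theta+i\sin\gamma'}{\sinh\theta-i\sin\gamma'},
\label{SR}
\end{equation}
where $R_0$ is independent of the two boundary parameters $\gamma,\gamma'$. We write $\epsilon_1=2\cos\gamma$ and $\epsilon_2=2\cos\gamma'$.

The minimal bulk and boundary form factors $f$ and $r$ are given by \cite{FMS,T,LT}
\begin{align}
\log f(\theta)&=-4\int_0^\infty\frac{dx}{x}\,\cos\frac{x(i\pi-\theta)}{\pi}\;
\frac{\sinh\frac{xB}{4}\sinh\frac{x(2-B)}{4}\sinh\frac x2}{\sinh^2x},\label{f}\\
r(\theta)&=\frac{i\sinh\theta\;u(\theta)}{(\sinh\theta-i\sin\gamma)(\sinh\theta-i\sin\gamma')},\label{r}\\
\log u(\theta)&=\int_0^\infty\frac{dt}{t}\left[\frac{1}{\sinh\frac t2}
-2\cosh\frac t2\,\cos\!\Big(\Big(\frac{i\pi}{2}-\theta\Big)\frac t\pi\Big)\frac{\nu(t)}{\sinh^2t}\right],\label{u}
\end{align}
with $\nu(t)=\sinh\frac{tB}{4}+\sinh\frac{t(2-B)}{4}+\sinh\frac t2$.

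\subsection{The recursion relations}

Let $y(z)=z+z^{-1}$, $z_j=\mathrm{e}^{\theta_j}$ and $y_j=y(z_j)$. The elementary form factors of a boundary operator have the form \cite{BPT,T}
\begin{equation}
F_n(\theta_1,\dots,\theta_n)=\left(\frac{4s}{f(i\pi)}\right)^{n/2}J_n(y_1,\dots,y_n)\prod_j r(\theta_j)\prod_{j<l}f(\theta_j-\theta_l)f(\theta_j+\theta_l),
\label{ansatz}
\end{equation}
where
\[
J_n=\frac{Q_n}{D_n},\qquad D_n=\prod_jy_j\prod_{j<l}(y_j+y_l),
\]
and $Q_n$ is a symmetric polynomial. This solves the two reflection axioms and the exchange axiom
\begin{equation}
F_n(\dots,\theta_j,\theta_{j+1},\dots)=S(\theta_j-\theta_{j+1})F_n(\dots,\theta_{j+1},\theta_j,\dots).
\label{exchange}
\end{equation}
There remain the kinematical pole axiom
\begin{equation}
-i\Res_{\theta'=\theta}F_{n+2}(\theta'+i\pi,\theta,\theta_1,\dots,\theta_n)
=\Big(1-\prod_jS(\theta-\theta_j)S(\theta+\theta_j)\Big)F_n(\theta_1,\dots,\theta_n)
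\label{kin}
\end{equation}
and its boundary analogue at $\theta=i\pi/2$. They are equivalent, respectively, to the following relations for $n\ge0$ \cite{T,LT}:
\begin{align}
Q_{n+2}(-y,y,y_1,\dots,y_n)&=(y^2-\epsilon_1^2)(y^2-\epsilon_2^2)\,K_n\,Q_n(y_1,\dots,y_n),\label{KQ}\\
Q_{n+1}(0,y_1,\dots,y_n)&=\epsilon_1\epsilon_2\,B_n\,Q_n(y_1,\dots,y_n).\label{BQ}
\end{align}
Here $y=y(z)$, $y_\pm=y(\omega^{\pm1}z)$ and
\begin{align*}
K_n&=\frac{1}{2(y_+-y_-)}\Big[\prod_j(y_j-y_-)(y_j+y_+)-\prod_j(y_j+y_-)(y_j-y_+)\Big],\\
B_n&=\frac1{4s}\Big[\prod_j(y_j-2s)-\prod_j(y_j+2s)\Big].
\end{align*}
Since $y_+-y_-=2is(z-z^{-1})$, the same relations in terms of $J_n$ read
\begin{align}
\Res_{y'=-y}J_{n+2}(y',y,y_1,\dots,y_n)&=\frac{i(y^2-\epsilon_1^2)(y^2-\epsilon_2^2)}{4s\,y^2(z-z^{-1})}
\Big[\prod_jg(z;y_j)-\prod_jg(z^{-1};y_j)\Big]J_n,\label{KJ}\\
\Res_{y=0}J_{n+1}(y,y_1,\dots,y_n)&=\frac{\epsilon_1\epsilon_2}{4s}
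\Big[\prod_j\Big(1-\frac{2s}{y_j}\Big)-\prod_j\Big(1+\frac{2s}{y_j}\Big)\Big]J_n,\label{BJ}
\end{align}
where
\[
g(z;y_j)=\frac{\big(y_j-y(z/\omega)\big)\big(y_j+y(\omega z)\big)}{y_j^2-y(z)^2}.
\]
Both right-hand sides vanish for $n=0$.

We call a sequence $(J_n)_{n\ge0}$ a \emph{tower} if each $D_nJ_n$ is a symmetric polynomial and (\ref{KJ}), (\ref{BJ}) hold. If two towers agree below level $n$, they have the same residues at level $n$, so their difference at that level is a polynomial. We refer to this as the \emph{kernel property}.

Let $\sigma_l$ be the elementary symmetric polynomials of $y_1,\dots,y_n$. The bulk exponential operators are described by the polynomials of Koubek and Mussardo \cite{KM},
\begin{equation}
P_0^{(k)}=1,\qquad P_n^{(k)}=[k]\det\big([i-j+k]\,\sigma_{2i-j}\big)_{i,j=1}^{n-1}.
\label{KMdet}
\end{equation}
They satisfy the bulk recursion
\begin{equation}
P^{(k)}_{n+2}(-y,y,y_1,\dots,y_n)=-y^2\,\widetilde K_n\,P_n^{(k)}(y_1,\dots,y_n),
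\label{bulk}
\end{equation}
where $\widetilde K_n$ is the highest homogeneous part of $K_n$, obtained by replacing $y_\pm$ with $\omega^{\pm1}y$. According to the proposal of \cite{T}, the boundary operator $\mathrm{e}^{kb\Phi/2}$, divided by its vacuum expectation value, corresponds to a tower with
\begin{equation}
Q_n=\sigma_nP_n^{(k)}+\text{terms of degree less than }n(n+1)/2.
\label{UV}
\end{equation}

\section{Solution for any number of particles}

\subsection{The closed formula}

Introduce the three functions
\begin{equation}
\begin{gathered}
w(z)=\frac{i}{2s}\,\frac{(y(z)+\epsilon_1)(y(z)+\epsilon_2)}{z^2-z^{-2}},\qquad
\chi(z;y')=\frac{y'-y(z/\omega)}{y'-y(z)},\\
h(z)=\frac{(1-z/\omega)(1+\omega z)}{1-z^2}=1+\frac{2isz}{1-z^2}.
\end{gathered}
\label{blocks}
\end{equation}
Our main result is the following. \emph{For all $k$, $\epsilon_1$ and $\epsilon_2$ there is exactly one tower satisfying (\ref{UV}), namely}
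\begin{equation}
J_n^{(k)}=\sum_{I\subset\{1,\dots,n\}}c_{|I|}\sum_{\substack{a_j=\pm1\\ j\notin I}}\;
\prod_{j\notin I}\Big(w(z_j^{a_j})\prod_{i\in I}\chi(z_j^{a_j};y_i)\Big)
\prod_{\substack{j<l\\ j,l\notin I}}h(z_j^{a_j}z_l^{a_l}),
\label{main}
\end{equation}
\emph{where}
\begin{equation}
c_0=1,\qquad c_\ell=\prod_{j=0}^{\ell-1}\big([k]-[j]\big).
\label{coef}
\end{equation}
\emph{It is also the only tower with the cluster property}
\begin{equation}
J_0=1,\qquad\lim_{y_n\to\infty}J_n(y_1,\dots,y_n)=[k]\,J_{n-1}(y_1,\dots,y_{n-1}).
\label{cluster}
\end{equation}
Each particle either belongs to $I$ or carries a sign, so (\ref{main}) has $3^n$ terms. The exponent enters only through the coefficients $c_\ell$. For a positive integer $k$, only subsets with $|I|\le k$ contribute.

The proof occupies the next two subsections.

\subsection{Poles and residues}

It is useful to treat a slightly more general sum. Let $p$ be a symmetric polynomial in $\ell$ variables, and let $v$ be a function such that $(z^2-z^{-2})v(z)$ is a Laurent polynomial. Define
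\begin{equation}
T_n[p;v]=\sum_{|I|=\ell}p(y_I)\sum_{\substack{a_j=\pm1\\ j\notin I}}\;
\prod_{j\notin I}\Big(v(z_j^{a_j})\prod_{i\in I}\chi(z_j^{a_j};y_i)\Big)
\prod_{\substack{j<l\\ j,l\notin I}}h(z_j^{a_j}z_l^{a_l}),
\label{T}
\end{equation}
where $y_I=(y_i)_{i\in I}$. This vanishes for $n<\ell$ and equals $p$ for $n=\ell$. We show that \emph{$T_n[p;w]$ is a tower for every $p$}.

\subsubsection{Cancellation of spurious poles}

The sum $T_n$ is invariant under permutations of the $z_j$ and under each inversion $z_j\to z_j^{-1}$. For nonzero $z_j$, every term has at most simple poles, on the hypersurfaces
\[
z_j=\pm1,\qquad z_j=z_l^{\pm1},\qquad z_j=\pm i,\qquad z_j=-z_l^{\pm1}.
\]
Each hypersurface of the first two kinds is fixed pointwise by a symmetry of $T_n$ which reverses a transverse coordinate. This coordinate is $\theta_j$, $\theta_j-i\pi$ or $\theta_j\mp\theta_l$. An even function has no simple pole at the origin, so these poles cancel in the sum.

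The last two kinds are zeros of $D_n$. Hence $D_nT_n$ is a Laurent polynomial in the $z_j$. By its invariance it is a symmetric polynomial in the $y_j$.

\subsubsection{The kinematical pole}

Let the first two variables of $T_{n+2}$ be $z'$ and $z$, and let $z'\to-z$ with all the rest generic. A term is singular only if both particles lie outside $I$ and carry opposite signs. Using $y+y'=(z+z')(1+zz')/(zz')$, the singular factors behave as
\[
h(z/z')\simeq\frac{is(z-z^{-1})}{y+y'},\qquad h(z'/z)\simeq-\frac{is(z-z^{-1})}{y+y'}.
\]
In the first case the pair enters the remaining factors with arguments $z$ and $-1/z$. From (\ref{blocks}),
\begin{equation}
h(zx)\,h(-x/z)=g(z;y(x)),\qquad\chi(z;y_j)\,\chi(-1/z;y_j)=g(z;y_j).
\label{fusion}
\end{equation}
The second identity is immediate. The first follows from $h(-1/x)=h(x)$ and $(1-ax)(1-a/x)=a\,(y(a)-y(x))$.

Thus every other particle contributes the same factor $g(z;y_j)$, whichever of its three states it is in. The sum over these states then gives $T_n$. The second case is the same with $z\to1/z$. Therefore
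\begin{equation}
\Res_{y'=-y}T_{n+2}=is(z-z^{-1})\Big[v(z)v(-z^{-1})\prod_jg(z;y_j)-v(z^{-1})v(-z)\prod_jg(z^{-1};y_j)\Big]T_n.
\label{KT}
\end{equation}
For $v=w$ we have
\[
w(z)w(-z^{-1})=w(z^{-1})w(-z)=\frac{(y^2-\epsilon_1^2)(y^2-\epsilon_2^2)}{4s^2y^2(z-z^{-1})^2},
\]
and (\ref{KT}) becomes (\ref{KJ}).

\subsubsection{The boundary kinematical pole}

A pole of $T_{n+1}$ at $y=0$ comes only from $v$, so the particle lies outside $I$ and has argument $\pm i$. The factors which couple it to the other particles are
\[
h(\pm ix)=1\mp\frac{2s}{y(x)},\qquad\chi(\pm i;y_j)=1\mp\frac{2s}{y_j},
\]
and again they do not depend on the states of those particles. With $v_\pm=\lim_{z\to\pm i}y(z)v(z)$ we get
\begin{equation}
\Res_{y=0}T_{n+1}=\Big[v_+\prod_j\Big(1-\frac{2s}{y_j}\Big)+v_-\prod_j\Big(1+\frac{2s}{y_j}\Big)\Big]T_n.
\label{BT}
\end{equation}
Since $w_\pm=\pm\epsilon_1\epsilon_2/(4s)$, this is (\ref{BJ}) for $v=w$. So $T_n[p;w]$ is a tower.

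\subsection{Cluster property and ultraviolet behaviour}

Write $T_n^{(\ell)}$ for $T_n[p;w]$ when $p$ is the constant $1$ in $\ell$ variables. Then $J_n^{(k)}=\sum_\ell c_\ell T_n^{(\ell)}$, so (\ref{main}) is a tower.

Let $z_n\to\infty$. If $n\in I$, all factors containing $y_n$ tend to $1$. If $n\notin I$, then
\[
w(z_n^{\pm1})\to\pm\frac{i}{2s},\qquad\chi(z_n^{\pm1};y_i)\to\omega^{\mp1},\qquad h(z_n^{\pm1}x)\to1,
\]
and the sum over $a_n$ gives $\frac i{2s}(\omega^{-\ell}-\omega^\ell)=[\ell]$. Hence
\begin{equation}
\lim_{y_n\to\infty}T_n^{(\ell)}=T_{n-1}^{(\ell-1)}+[\ell]\,T_{n-1}^{(\ell)},
\end{equation}
with $T^{(-1)}_{n-1}=0$. The coefficients (\ref{coef}) obey $c_{\ell+1}+[\ell]c_\ell=[k]c_\ell$, which proves (\ref{cluster}).

Suppose two towers obey (\ref{cluster}) and agree below level $n$. By the kernel property their difference at level $n$ is a polynomial. It tends to zero as $y_n\to\infty$, so it vanishes. Thus (\ref{cluster}) determines the tower.

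We now prove (\ref{UV}). Every factor in (\ref{main}) stays bounded when generic $y_j$ are multiplied by a common large number. Hence $Q_n=D_nJ_n^{(k)}$ has degree at most $n(n+1)/2$. Let $\widetilde Q_n$ be its homogeneous part of that degree.

Since $\deg B_n\le n-1$, relation (\ref{BQ}) implies that $\widetilde Q_{n+1}$ vanishes when one of its variables does. So $\widetilde Q_n=\sigma_nV_n$ for a symmetric polynomial $V_n$. The highest part of (\ref{KQ}) says that $V_n$ satisfies (\ref{bulk}). The cluster property gives
\begin{equation}
V_0=1,\qquad V_n=[k]\,y_n^{\,n-1}V_{n-1}+\text{lower powers of }y_n.
\label{lead}
\end{equation}
The polynomials (\ref{KMdet}) satisfy (\ref{lead}) as well. This is clear for $n=1$. For $n\ge2$ the matrix in (\ref{KMdet}) is linear in $y_n$, with coefficient $[i-j+k]\,\sigma_{2i-j-1}(y_1,\dots,y_{n-1})$. The first row of this coefficient matrix is $([k],0,\dots,0)$, and the complementary block is the matrix of level $n-1$.

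Assume that $V_j=P_j^{(k)}$ for $j<n$. By (\ref{bulk}), the difference $V_n-P_n^{(k)}$ is divisible by $\prod_{j<l}(y_j+y_l)$. By (\ref{lead}), its degree in $y_n$ is less than $n-1$. It is therefore zero, and (\ref{UV}) follows by induction.

Finally, if two towers obey (\ref{UV}) and agree below level $n$, their polynomials $Q_n$ differ by a multiple of $D_n$ of degree less than $\deg D_n=n(n+1)/2$. So they coincide. This completes the proof of the main result.

\medskip
As an example, $T_2^{(0)}=0$, $T_2^{(1)}=1-\epsilon_1\epsilon_2/(y_1y_2)$ and $T_2^{(2)}=1$, so that
\begin{equation}
J_1^{(k)}=[k],\qquad J_2^{(k)}=[k]\Big([k]-\frac{\epsilon_1\epsilon_2}{y_1y_2}\Big).
\label{J2}
\end{equation}
The polynomials for $n\le4$ in the corrected form given in \cite{LT} satisfy (\ref{KQ}), (\ref{BQ}) and (\ref{UV}). By uniqueness they are the first members of (\ref{main}). The one for $n=3$ can be written as
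\begin{equation}
Q_3=[k]^2(\sigma_1\sigma_2-\sigma_3)\big([k]\sigma_3-\epsilon_1\epsilon_2\sigma_1\big)
+[k](\sigma_3+\epsilon_1^2\sigma_1)(\sigma_3+\epsilon_2^2\sigma_1).
\label{Q3}
\end{equation}

Uniqueness also yields properties which are not visible term by term. The trivial tower $\delta_{n,0}$ satisfies (\ref{cluster}) with $k=0$, so
\begin{equation}
T_n^{(0)}=\delta_{n,0}.
\label{T0}
\end{equation}
Multiplying a tower by $(-1)^n$ reverses the signs of $\epsilon_1\epsilon_2$ in (\ref{BJ}) and of $[k]$ in (\ref{cluster}), so
\begin{equation}
J_n^{(-k)}=(-1)^nJ_n^{(k)}\big|_{\epsilon_2\to-\epsilon_2}.
\label{parity}
\end{equation}
In the same way $J_n^{(k)}$ is invariant under the duality $B\to2-B$ at fixed $[k]$, $\epsilon_1$ and $\epsilon_2$.

\subsection{The complete space of solutions}

\emph{Every tower has a unique expansion}
\begin{equation}
J_n=\sum_{\ell=0}^nT_n[p_\ell;w],
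\label{general}
\end{equation}
\emph{where $p_\ell$ is a symmetric polynomial in $\ell$ variables, and every sequence $(p_\ell)$ occurs. Moreover, $\deg Q_n\le n(n+1)/2+d$ holds for all $n$ if and only if $\deg p_\ell\le d$ for all $\ell$.}

We already know that (\ref{general}) is a tower. Conversely, suppose that $p_0,\dots,p_{n-1}$ reproduce a given tower below level $n$. Then (\ref{general}) forces
\[
p_n=J_n-\sum_{\ell<n}T_n[p_\ell;w],
\]
and this is a symmetric polynomial by the kernel property. Under a common rescaling $y_j\to\Lambda y_j$ at a generic point, $T_n[p;w]=O(\Lambda^{\deg p})$. This gives one direction of the degree statement at once, and the other by induction on $n$.

The counting in \cite{ST} assigns one operator to each kernel polynomial. Formula (\ref{T}) shows that, for the two-parameter boundary condition, each kernel polynomial does extend to all particle numbers without any increase in its ultraviolet growth.

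\subsection{The operators in the boundary potential}

For $k=1$ the form factors contain the total energy as a factor. \emph{For $n\ge1$,}
\begin{equation}
J_n^{(1)}=\sigma_1G_n,\qquad
G_n=\sum_{a_1,\dots,a_n=\pm1}\;\sum_{i=1}^n\frac{1}{2y_i}\prod_{j\ne i}w(z_j^{a_j})\prod_{j<l}h(z_j^{a_j}z_l^{a_l}),
\label{G}
\end{equation}
\emph{where $D_nG_n$ is a symmetric polynomial and the $G_n$ satisfy (\ref{KJ}) and (\ref{BJ}) for $n\ge1$.} By (\ref{parity}) the same holds for $k=-1$, with $G_n$ replaced by $(-1)^nG_n|_{\epsilon_2\to-\epsilon_2}$.

To prove this, let $T_n(t)$ be the sum (\ref{T}) with $\ell=0$, $p=1$ and $v=w+t/(2y)$. Then $G_n=T_n'(0)$, so $D_nG_n$ is a symmetric polynomial. Differentiate (\ref{KT}) and (\ref{BT}) at $t=0$. The terms where the derivative acts on $v$ are multiplied by $T_n(0)$, which vanishes for $n\ge1$ by (\ref{T0}). This proves the stated recursions for $G_n$.

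The sum $\sigma_1$ is unchanged when a pair $(-y,y)$ or a zero is added to its variables. It also cancels the pole of $G_1=1/y_1$ and the pole of $G_2$ at $y_1+y_2=0$. Hence $1,\sigma_1G_1,\sigma_1G_2,\dots$ is a tower.

It remains to check (\ref{cluster}). For large $z$ we have $w(z)=-w(z^{-1})=i/(2s)+O(z^{-1})$ and $h(z^{\pm1}x)=1\mp2is\,x^{\mp1}/z+O(z^{-2})$. Summing over $a_n$ therefore gives
\[
T_n(t)=\frac{y_1+\dots+y_{n-1}+t}{z_n}\,T_{n-1}(t)+O(z_n^{-2}).
\]
The coefficient of $t$ shows that $\sigma_1G_n\to(y_1+\dots+y_{n-1})G_{n-1}+\delta_{n,1}$, where $G_0=0$. This is (\ref{cluster}) with $[k]=1$, and (\ref{G}) follows from uniqueness.

The argument used for $\sigma_1$ also shows that $\big(\sum_j\cosh q\theta_j\big)G_n$ is a tower for every odd $q$. At the level of form factors, the commutator of $\mathrm{e}^{\pm b\Phi/2}$ with each higher conserved charge is thus the time derivative of a local operator, as required of an integrable boundary perturbation. No other nontrivial tower (\ref{main}) has this property, since (\ref{Q3}) reduces to $[k](1-[k]^2)\sigma_3^2$ at $\sigma_1=0$.

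\section{Breather boundary form factors in the sine-Gordon model}

\subsection{Analytic continuation}

We use the normalizations of \cite{LT}. The bulk potential is $-2\mu\cos2\beta\phi$, and the boundary term of the Hamiltonian is
\begin{equation}
-\mu_+\mathcal O_1-\mu_-\mathcal O_{-1},\qquad
\mathcal O_k=\mathrm{e}^{ik\beta\phi(0)},\qquad\mu_\pm=\mu_B\,\mathrm{e}^{\mp i\beta\phi_0}.
\label{Hb}
\end{equation}
Let $\xi=\beta^2/(1-\beta^2)$ lie between $0$ and $1$. The first breather then has mass $m_1=2M\sin(\pi\xi/2)$, where $M$ is the soliton mass.

We need two known results, due to Al.~Zamolodchikov and derived in \cite{BPT2}. The real bootstrap parameters $\eta,\vartheta$ of \cite{GZ} are related to the couplings by
\begin{equation}
\cos^2\big(\beta^2(\eta\pm i\vartheta)\big)=\mu_\pm^2\,\frac{\sin\pi\beta^2}{\mu},
\label{uvir}
\end{equation}
and the boundary energy is
\begin{equation}
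E_b=-\frac{M}{2\cos\frac{\pi\xi}{2}}\,(\cos\xi\eta+\cosh\xi\vartheta)+\text{a term independent of }\eta,\vartheta.
\label{Eb}
\end{equation}
We write $\mathcal G_k$ for the vacuum expectation value of $\mathcal O_k$, so that $\mathcal G_{\pm1}=-\partial E_b/\partial\mu_\pm$.

The first-breather form factors of $\mathcal O_k/\mathcal G_k$ are given by (\ref{ansatz}) and (\ref{main}) with
\begin{equation}
B=-2\xi,\qquad\gamma=\xi\eta-\frac\pi2,\qquad\gamma'=-i\xi\vartheta-\frac\pi2.
\label{cont}
\end{equation}
Those of higher breathers follow by taking residues at the bound state poles of $f$. The sign of $\vartheta$ in (\ref{cont}) is opposite to the one printed in \cite{LT}. The reflection factor does not depend on this sign, and we return to it in subsection \ref{sec:consequences}.

\subsection{Finite volume formalism}

Consider a strip of width $L$ with a second, fixed integrable boundary. Let $\delta$, $\delta_b$ and $\bar\delta_b$ be the phases of $S$, of $R$ and of the reflection factor of the second boundary. A level with $n$ first breathers has distinct positive rapidities which solve the Bethe-Yang equations
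\begin{equation}
Z_j\equiv2m_1L\sinh\theta_j+\sum_{l\ne j}\big\{\delta(\theta_j-\theta_l)+\delta(\theta_j+\theta_l)\big\}+\delta_b(\theta_j)+\bar\delta_b(\theta_j)=2\pi I_j.
\label{BY}
\end{equation}
Its Bethe-Yang energy is
\begin{equation}
E^{\rm BY}=E_b+m_1\sum_j\cosh\theta_j+\text{terms independent of }\eta,\vartheta.
\end{equation}
We assume that the Jacobi matrix $\mathcal Z_{jl}=\partial Z_j/\partial\theta_l$ is invertible, as it is for large $L$. Its off-diagonal entries are
\begin{equation}
\mathcal Z_{jl}=-\psi_{jl},\qquad\psi_{jl}=\delta'(\theta_j-\theta_l)-\delta'(\theta_j+\theta_l).
\label{psi}
\end{equation}

The connected form factor $F^c(\theta_1,\dots,\theta_n)$ is the coefficient of $\zeta_1\cdots\zeta_n$ in the Taylor expansion of
\begin{equation}
\zeta_1\cdots\zeta_n\,F_{2n}(\theta_n+i\pi+\zeta_n,\dots,\theta_1+i\pi+\zeta_1,\theta_1,\dots,\theta_n).
\label{reg}
\end{equation}
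Kormos and Tak\'acs \cite{KT} conjectured that, up to terms exponentially small in $L$, the expectation value of $\mathcal O_k$ in the level (\ref{BY}) is $\mathcal G_k\mathcal A_k$, where
\begin{equation}
\mathcal A_k=\frac1{\det\mathcal Z}\sum_{A\subset\{1,\dots,n\}}F^c(\theta_A)\,\det\mathcal Z^{(A)}.
\label{KTformula}
\end{equation}
Here $\mathcal Z^{(A)}$ is $\mathcal Z$ with the rows and columns in $A$ removed, and $F^c(\emptyset)=1$. This is the prediction which disagreed with the numerical data of \cite{LT}.

\section{Analytic verification}

In this section $k=\pm1$. We evaluate (\ref{KTformula}) exactly and prove that, \emph{for every $n$ and $L$,}
\begin{equation}
\mathcal G_{\pm1}\,\mathcal A_{\pm1}=-\frac{\partial E^{\rm BY}}{\partial\mu_\pm}.
\label{HF}
\end{equation}
The derivative is taken at fixed $\mu_\mp$, $\mu$, $L$ and quantum numbers, at a point where (\ref{uvir}) is locally invertible. Bulk analogues of the chain formula below are known for the trace of the stress tensor \cite{LM,Saleur} and for conserved currents \cite{BV}. As in that setting, the derivation rests on a conservation law, here the factor $\sigma_1$ in (\ref{G}).

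\subsection{The connected form factors}

For one particle, (\ref{ansatz}), (\ref{J2}) and the identity (\ref{uuf}) of the appendix give
\begin{equation}
F^c(\theta)=\tau(\theta)\sinh\theta,\qquad
\tau(\theta)=\frac{4s\sinh\theta\,(\cosh^2\theta+k\cos\gamma\cos\gamma')}{(\cosh^2\theta-\cos^2\gamma)(\cosh^2\theta-\cos^2\gamma')}.
\label{tau}
\end{equation}
For general $n$ we claim that
\begin{equation}
F^c(\theta_1,\dots,\theta_n)=\sum_{(i_1,\dots,i_n)}\sinh\theta_{i_1}\;\psi_{i_1i_2}\psi_{i_2i_3}\cdots\psi_{i_{n-1}i_n}\;\tau(\theta_{i_n}),
\label{chain}
\end{equation}
where the sum runs over all orderings of $1,\dots,n$.

Let $\hat F_n$ be (\ref{ansatz}) with $G_n$ in place of $J_n$, so that $F_n=\sigma_1\hat F_n$. These functions satisfy (\ref{exchange}), and they satisfy (\ref{kin}) for $n\ge1$. For a nonempty set $A$ of particles, let $W_A(\zeta)$ be the expression (\ref{reg}) formed from $\hat F_{2|A|}$ and the rapidities $\theta_A$. It is holomorphic near $\zeta=0$. Indeed, $f$ and $r$ are regular at the arguments involved, and the only factors of $D_{2|A|}$ which vanish are those of the $|A|$ kinematical pairs, each to first order in its $\zeta_j$.

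Let $|A|\ge2$ and $j\in A$. Use (\ref{exchange}) to bring $\theta_j+i\pi+\zeta_j$ and $\theta_j$ to the first two positions. Because $S(\theta)S(\theta+i\pi)=1$, the exchange factors cancel in pairs at $\zeta=0$, and their product is $1+O(\zeta)$. For the same reason the product of $S$-matrices in (\ref{kin}) is
\[
\prod_{l\in A\setminus j}\frac{S(\theta_j-\theta_l)\,S(\theta_j+\theta_l)}{S(\theta_j-\theta_l-\zeta_l)\,S(\theta_j+\theta_l+\zeta_l)}
=1+i\sum_{l\in A\setminus j}\psi_{jl}\zeta_l+O(\zeta^2).
\]
The residue axiom therefore gives
\begin{equation}
W_A\big|_{\zeta_j=0}=\Big(\sum_{l\in A\setminus j}\psi_{jl}\zeta_l+O(\zeta^2)\Big)W_{A\setminus j}.
\label{Wrec}
\end{equation}

A monomial of degree less than $|A|$ omits at least one variable, so its coefficient in $W_A$ can be read off from (\ref{Wrec}). By induction $W_A=O(\zeta^{|A|-1})$. The coefficient $C_A(j)$ of $\prod_{l\in A\setminus j}\zeta_l$ in $W_A$ then obeys
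\begin{equation}
C_A(j)=\sum_{l\in A\setminus j}\psi_{jl}\,C_{A\setminus j}(l).
\label{Crec}
\end{equation}
At the arguments of (\ref{reg}) we have $\sigma_1=-2\sum_j\zeta_j\sinh\theta_j+O(\zeta^2)$, and so
\[
F^c(\theta_A)=-2\sum_{j\in A}C_A(j)\sinh\theta_j.
\]
For a single particle, comparison with (\ref{tau}) gives $-2C_{\{j\}}(j)=\tau(\theta_j)$. Iterating (\ref{Crec}) now proves (\ref{chain}).

\subsection{Summation of the disconnected terms}

The quantity $(\mathcal Z^{-1})_{jl}\det\mathcal Z$ is the cofactor of $\mathcal Z_{lj}$. It is therefore a sum over the permutations which send $l$ to $j$. Group these according to the cycle $j=i_1\to i_2\to\dots\to i_q=l\to j$, whose sign is $(-1)^{q-1}$. Using (\ref{psi}) we obtain
\[
(\mathcal Z^{-1})_{jl}\det\mathcal Z=\sum_{j=i_1,\dots,i_q=l}\psi_{i_1i_2}\cdots\psi_{i_{q-1}i_q}\,\det\mathcal Z^{(\{i_1,\dots,i_q\})},
\]
where the sum is over sequences of distinct indices of any length $q\ge1$. Inserting (\ref{chain}) into (\ref{KTformula}) produces exactly these sequences. Hence
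\begin{equation}
\mathcal A_k=1+\sum_{j,l=1}^n\sinh\theta_j\;(\mathcal Z^{-1})_{jl}\;\tau(\theta_l).
\label{A}
\end{equation}

\subsection{Comparison with the energy levels}

By (\ref{cont}), $\gamma-\gamma'=\xi(\eta+i\vartheta)$ and $\gamma+\gamma'=\xi(\eta-i\vartheta)-\pi$. Relation (\ref{uvir}) then shows that $\partial/\partial\mu_\pm$ is a multiple of $\mathcal D_{\pm1}$, where
\[
\mathcal D_k=\frac{\partial}{\partial\gamma}-k\frac{\partial}{\partial\gamma'}.
\]
Since $s=-\sin\pi\xi$, the boundary energy (\ref{Eb}) equals $-\frac{m_1}{2s}(\sin\gamma+\sin\gamma')$ up to a constant. Therefore
\begin{equation}
\mathcal D_kE_b=-\frac{m_1}{2s}(\cos\gamma-k\cos\gamma').
\end{equation}
From (\ref{SR}), and using $k^2=1$,
\begin{equation}
\mathcal D_k\delta_b(\theta)=\frac{2\cos\gamma\sinh\theta}{\cosh^2\theta-\cos^2\gamma}-k\,\frac{2\cos\gamma'\sinh\theta}{\cosh^2\theta-\cos^2\gamma'}
=\frac{\cos\gamma-k\cos\gamma'}{2s}\,\tau(\theta).
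\end{equation}
Together these give $-m_1\mathcal D_k\delta_b(\theta)=\tau(\theta)\,\mathcal D_kE_b$.

Differentiating (\ref{BY}) gives $\mathcal D_k\theta_j=-\sum_l(\mathcal Z^{-1})_{jl}(\mathcal D_k\delta_b)(\theta_l)$. Consequently
\[
\mathcal D_kE^{\rm BY}=\mathcal D_kE_b+m_1\sum_j\sinh\theta_j\,\mathcal D_k\theta_j
=(\mathcal D_kE_b)\Big(1+\sum_{j,l}\sinh\theta_j\,(\mathcal Z^{-1})_{jl}\,\tau(\theta_l)\Big).
\]
By (\ref{A}) the last bracket is $\mathcal A_k$. Since $\mathcal G_{\pm1}=-\partial E_b/\partial\mu_\pm$, this proves (\ref{HF}).

The comparison has no adjustable parameter. It tests the normalization of the form factors, their phase and their dependence on both boundary parameters.

\subsection{Consequences for the diagonal matrix elements}\label{sec:consequences}

The Hamiltonian is linear in $\mu_\pm$. For a nondegenerate level of energy $E$, the Hellmann-Feynman theorem gives $\langle\mathcal O_{\pm1}\rangle_L=-\partial E/\partial\mu_\pm$, the derivatives being the Wirtinger derivatives for $\mu_-=\overline{\mu_+}$. Combining this with (\ref{HF}),
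\begin{equation}
\langle\mathcal O_{\pm1}\rangle_L-\mathcal G_{\pm1}\mathcal A_{\pm1}=-\frac{\partial}{\partial\mu_\pm}\big(E-E^{\rm BY}\big).
\label{error}
\end{equation}

In the full theory, the standard description of the spectrum is that $E-E^{\rm BY}$, together with its coupling derivatives, is exponentially small in $L$. Given that description, (\ref{error}) establishes the conjecture of \cite{KT} for $\mathcal O_{\pm1}$ and any number of first breathers. It also shows that every exponential correction to these matrix elements is the derivative of a correction to the energy. This includes the $\mu$-terms suspected in \cite{LT}, which can therefore be found from the spectrum without knowing the soliton form factors.

Equation (\ref{error}) is also exact for the BTCSA Hamiltonian on a fixed truncated space. The discrepancy between a BTCSA diagonal matrix element and the prediction is thus the coupling derivative of the deviation of that BTCSA level from $E^{\rm BY}$. Here $E$ is the total energy, so the discrepancy has two parts. One is common to all levels and equals the deviation of the BTCSA vacuum expectation value from $\mathcal G_{\pm1}$; such a deviation was observed at large volume in \cite{LT} and attributed there to truncation. The other is the derivative of the error in the energy gap. This is consistent with the suggestion of \cite{FPT} that the discrepancy is a cutoff effect; see also \cite{STW}.

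Finally we return to the sign of $\vartheta$ in (\ref{cont}). Reversing it leaves $r$ and the real numbers $\epsilon_1^2,\epsilon_2^2$ unchanged, and conjugates the imaginary number $\epsilon_1\epsilon_2=-4i\sin\xi\eta\,\sinh\xi\vartheta$. The polynomials $K_n$ and $B_n$ have real coefficients. By uniqueness, $J_n^{(\pm1)}$ is then replaced by its complex conjugate at real $y_j$.

The off-diagonal tests of \cite{LT} compare moduli, so they cannot detect this sign. In the diagonal case, reversing it conjugates $\mathcal A_{\pm1}$, which is not real in general. Thus (\ref{HF}) selects the sign in (\ref{cont}) for the conventions (\ref{Hb}) and (\ref{uvir}). The sign has no effect at $\vartheta=0$, and we do not claim that it accounts for the reported discrepancy.

\section{Conclusions}

We have shown that the form factors proposed in \cite{T} for the boundary exponential operators exist and are unique at every particle number, and that they are given by the finite sum (\ref{main}). Inserting a symmetric polynomial into the same sum produces all other solutions of the recursion relations, with control of their ultraviolet growth.

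For the operator studied in \cite{LT} and its conjugate, the solution passes an exact test on all levels made of first breathers. The finite volume formula sums to (\ref{A}), which reproduces the coupling derivative of the Bethe-Yang energy. Neither the form factors nor the conjectured disconnected terms need to be modified, and any remaining deviation is determined by the spectrum through (\ref{error}).

Some questions remain. We have done no numerical work, so we have not determined how the deviation seen in \cite{LT} divides between truncation errors and exponential corrections. By (\ref{error}), this can be decided from the cutoff and coupling dependence of the levels alone. For $k\ne0,\pm1$, the identification of the tower (\ref{main}) with a particular exponential still rests on the ultraviolet argument of \cite{T}. The soliton form factors of these operators are not constructed here.

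\appendix

\section{An identity for the minimal form factors}

We show that
\begin{equation}
u(\theta)\,u(\theta+i\pi)\,f(2\theta+i\pi)=\cosh^2\theta.
\label{uuf}
\end{equation}
Take $\theta$ real and $0<B<2$, where all the integrals converge. Other values follow by analytic continuation. Adding the two cosines in (\ref{u}) gives
\[
\log u(\theta)+\log u(\theta+i\pi)=\int_0^\infty\frac{dt}{t}\left[\frac{2}{\sinh\frac t2}-\cos\frac{\theta t}{\pi}\,\frac{\nu(t)}{\sinh^2\frac t2}\right].
\]
In (\ref{f}) put $x=t/2$ and use $4\sinh a\sinh a'\sinh(a+a')=\sinh(2a+2a')-\sinh2a-\sinh2a'$. The result is
\[
\log f(2\theta+i\pi)=-\int_0^\infty\frac{dt}{t}\,\cos\frac{\theta t}{\pi}\;\frac{2\sinh\frac t2-\nu(t)}{\sinh^2\frac t2}.
\]
The function $\nu$ cancels in the sum, leaving
\[
2\int_0^\infty\frac{dt}{t}\,\frac{1-\cos(\theta t/\pi)}{\sinh\frac t2}=2\log\cosh\theta.
\]
This proves (\ref{uuf}). By (\ref{r}) it is equivalent to
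\[
r(\theta)\,r(\theta+i\pi)\,f(2\theta+i\pi)=\frac{\sinh^2\theta\cosh^2\theta}{(\cosh^2\theta-\cos^2\gamma)(\cosh^2\theta-\cos^2\gamma')},
\]
which is the form used in (\ref{tau}).

\end{document}
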